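\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}\newcommand{\cT}{\mathcal T}\newcommand{\D}{\mathsf D}
\newcommand{\LF}{\mathrm{LF}}\newcommand{\IG}{\mathrm{IG}}\newcommand{\QT}{\mathrm{QT}}
\newcommand{\SLE}{\mathrm{SLE}}\newcommand{\Md}{\mathcal M_2^{\mathrm{disk}}}
\newcommand{\e}{\varepsilon}\newcommand{\Ec}{E^{\mathrm{cross}}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{Annular mating of trees without the crossing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
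\maketitle

\begin{abstract}
Di, Holden, Tu and Yu found a Brownian encoding of a $\gamma$-LQG annulus, $\gamma\ne\sqrt2$, decorated by an imaginary geometry field that is conditioned to have a flow line joining the two boundary circles. We remove the conditioning. For every $\gamma\in(0,2)$, and every height difference in $\pi\chi\Z$ between the two circles, closed flow lines cut the annulus into a random number of layers. We prove that the layers are encoded by a Markov chain of stopped Brownian motions. The measure on moduli is a Gaussian heat kernel, and the identity has no undetermined constant. We also find the exact probability of the crossing event.
\end{abstract}

\tableofcontents

\section{Introduction}

The mating-of-trees theorem of Duplantier, Miller and Sheffield \cite{DMS} encodes a Liouville quantum gravity (LQG) surface and a space-filling Schramm--Loewner evolution (SLE) on it by a planar Brownian motion. The two trees consist of the west-going and east-going flow lines of a Gaussian free field (GFF), in the sense of imaginary geometry \cite{IG1,IG4}. The theorem is the continuum counterpart of bijections between decorated planar maps and lattice walks, such as the one for bipolar orientations \cite{KMSW}. It has versions for a number of simply connected surfaces; see e.g.\ \cite{AG,AHS23,ASYZ}.

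The first version on an annulus is due to Di, Holden, Tu and Yu \cite{DHTY}. On an annulus a flow line may run around the hole and merge with itself, and then the flow lines no longer form two trees. They exclude this by conditioning on the event $\Ec$ that a west-going flow line joins the two boundary circles. Removing this conditioning is the first problem in \cite[Section 1.2]{DHTY}, where it is predicted that the surface becomes a welding of several annuli. To our knowledge the problem has remained open.

In this paper we solve it in the continuum. We identify the layers, their joint law and the measure on moduli. The conditioned theorem is the one-layer term of our identity, and we do not use it in the proof.

\subsection{Main results and proof outline}

Fix $\gamma\in(0,2)$ and set
\[
\kappa=\gamma^2,\quad Q=\frac2\gamma+\frac\gamma2,\quad \chi=\frac2\gamma-\frac\gamma2,\quad \lambda=\frac\pi\gamma,\quad \lambda'=\frac{\pi\gamma}4,\quad \theta=\frac{\pi\gamma^2}4 .
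\]
Note that $2\lambda'+\pi\chi=2\lambda$. Each coordinate of a planar Brownian motion will have variance $2t/\sin\theta$ at time $t$, and the correlation will be $-\cos\theta$.

For $\tau\in(0,\infty]$ let $\cC_\tau=(\R/2\pi\Z)\times(0,2\pi\tau)$. The map $z\mapsto e^{iz}$ sends it to the round annulus of modulus $\tau$, with the bottom going to the outer circle. Let $\LF_\tau$ be the law of a free boundary GFF on $\cC_\tau$ plus a constant sampled from Lebesgue measure.\footnote{This is the flat normalization of \cite{ARS}, and we read the field of \cite{DHTY} in the same way. In the round annulus it acquires the term $-Q\log|\cdot|$.} To define $\LF^\bullet_\tau$, sample a point of the bottom from the unnormalized quantum length measure $\nu_\phi$ and rotate it to $0$.

Let $\IG_{\tau,v}$ be the law of the Dirichlet GFF $h$ with value $0$ on the bottom and $v$ on the top. For $\tau=\infty$ we write $\IG_\infty$. A \emph{flow line of level $c$} is a flow line of $h-c$. Put $c_0=\pi\chi/2-\lambda'$. Lines of level $c_0+j\pi\chi$ are west-going for even $j$ and east-going for odd $j$. The field of \cite{DHTY}, minus its constant boundary value, is $\IG_{\tau,0}$ conditioned on $\Ec$.

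We explore $h$ as follows; details are in Section~\ref{sec:IG}. Let $\eta_0$ be the bottom. Run the west-going line $\xi_1$ from $0$ until it closes a non-contractible loop $\eta_1$. From the closing point run an east-going line $\xi_2$ above $\eta_1$ until it closes a loop $\eta_2$, and continue alternately. We call the $\eta_j$ \emph{cycles}. If $\tau<\infty$ and $v\in\pi\chi\Z$, the top is itself a flow line. When some $\xi_N$ merges into it, we let $\eta_N$ be the top and stop.

Let $b_j$ be the quantum length of $\eta_j$. The layer between $\eta_{j-1}$ and $\eta_j$, slit along $\xi_j$, is a triangle $\cT_j$. It carries a space-filling $\SLE_{16/\gamma^2}$ counterflow line of $h$, which is a loop in the layer. Let $Z^j$ be the boundary length process of this loop. We orient and translate it so that it runs from $(0,b_{j-1})$ to the horizontal axis, as in Section~\ref{sec:mot}.

On the Brownian side, define a probability measure $\PP_b$ on sequences $(Z^j)_{j\ge1}$. Set $b_0=b$. Given the earlier paths, $Z^j$ is a Brownian motion from $(0,b_{j-1})$, stopped on hitting the horizontal axis at a point $(d_j,0)$. Put $b_j=|d_j|$ and
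\begin{equation}\label{eq:state}
(s_0,k_0)=(-1,0),\qquad s_j=-s_{j-1}\operatorname{sign}(d_j),\qquad k_j=k_{j-1}-\tfrac12(s_{j-1}+s_j).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,2)$, $k\in\Z$ and $v=k\pi\chi$. Sample $(\tau,\phi,h)$ from
\begin{equation}\label{eq:main}
\frac{1}{2\pi\sqrt\tau}\,e^{-v^2/(4\pi\tau)}\,d\tau\;\LF^\bullet_\tau(d\phi)\;\IG_{\tau,v}(dh).
\end{equation}
Then $N<\infty$ almost everywhere, and $(Z^1,\dots,Z^N)$ has law
\begin{equation}\label{eq:BM}
\int_0^\infty db\,\sum_{n\ge1}\PP_b\big[(Z^1,\dots,Z^n)\in\cdot\;,\ (s_n,k_n)=(1,k)\big].
\end{equation}
The cycle $\eta_j$ is counterclockwise exactly when $s_j=1$. Almost everywhere, the paths determine the quantum annulus together with its cycles and space-filling loops.
\end{theorem}

For $k=0$ the event $\{N=1\}$ is $\Ec$. Restricting to it and reversing time gives \cite[Theorem 1.2]{DHTY}, now also for $\gamma=\sqrt2$. We deduce Theorem~\ref{thm:main} from a statement on the half-infinite cylinder, where the paths are subject to no constraint. Let $\D(b)$ be the probability law of $\LF_\infty^\bullet$ given that the bottom has length $b$.

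\begin{theorem}\label{thm:half}
Let $\gamma\in(0,2)$ and $b>0$. Under $\D(b)\times\IG_\infty$, the sequence $(Z^j)_{j\ge1}$ has law $\PP_b$ and a.s.\ determines the curve-decorated surface.
\end{theorem}

Our last result concerns imaginary geometry at a fixed modulus.

\begin{theorem}\label{thm:cross}
Let $\gamma\in(0,2)$. For every $\tau>0$,
\begin{equation}\label{eq:cross}
\IG_{\tau,0}[\Ec]=\sum_{j\in\Z}\Big(e^{-(\pi j)^2/(\theta\tau)}-e^{-(\pi j+\theta)^2/(\theta\tau)}\Big).
\end{equation}
More generally, let $\mathbf s=(s_1,\dots,s_n)$ be signs with $s_n=1$. Define $k_n$ by \eqref{eq:state}, let $v=k_n\pi\chi$, and let $m$ be the number of sign changes in $(-1,s_1,\dots,s_n)$. Let $P_\tau(\mathbf s)$ be the $\IG_{\tau,v}$-probability that $N=n$ and the cycles have directions $\mathbf s$. Then for real $x\neq0$,
\begin{equation}\label{eq:pattern}
\int_0^\infty P_\tau(\mathbf s)\,e^{-\theta x^2\tau-v^2/(4\pi\tau)}\frac{d\tau}{\pi\gamma\sqrt\tau}
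=\frac{\sinh^m((\pi-\theta)x)\,\sinh^{n-m+1}(\theta x)}{\theta x\,\sinh^n(\pi x)} .
\end{equation}
\end{theorem}

By Poisson summation, \eqref{eq:cross} equals $\frac\gamma2\sqrt\tau\,[\vartheta_3(0,e^{-\theta\tau})-\vartheta_3(\theta,e^{-\theta\tau})]$, where $\vartheta_3$ is the Jacobi theta function. So the event treated in \cite{DHTY} is exponentially unlikely in a long annulus. Multiplying by the weight in \eqref{eq:main} recovers the modulus law \cite[Theorem 1.4]{DHTY}. This derivation uses no integrability of Liouville conformal field theory, which we need only for \eqref{eq:pattern}.

The proof has three steps. First we show that the part of $\IG_\infty$ below a cycle, chosen from counting measure, is an unconditioned Dirichlet GFF on an annulus. A renewal equation gives the law of its modulus. The main tool is a Brownian bridge whose clock is extremal length. That idea comes from the work of Aru, Lupu and Sep\'ulveda on level lines \cite{ALS}; for crossing probabilities of level lines see also \cite{HBB,HLW}.

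Second, we show that $\xi_1$ cuts $\D(b)$ into a quantum triangle and a new half-infinite cylinder. The curve is a radial $\SLE_\kappa(\rho_-;\rho_+)$ with $\rho_-+\rho_+=-2$, the excluded endpoint in the radial welding theorem of Ang and Yu \cite{AY}. We reach it by a limit. A different welding at a continuation threshold appears in \cite{LSYZ}.

Third, we identify the Liouville field below a cycle. Obtaining an annulus by removing the inside of a loop follows \cite{ARS}, and the locality argument is adapted from \cite{ASY} and \cite[Section 6.2]{DHTY}. In place of irreducible resampling kernels we use Cameron--Martin shifts.

\subsection{Future directions}

We prove nothing here about planar maps. We expect \eqref{eq:BM}, summed over even $k$, to describe the limit of the pole-free annular maps of \cite{DHTY} when no crossing path is required. The torus should be a cyclic chain of the same layers, but there one must also find the law of the twist.

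\medskip\noindent\textbf{Convention.} We use the words ``law'' and ``sample'' for $\sigma$-finite measures as well. The letter $C$ denotes a constant that may change from line to line.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:pre} states the results we use. Sections~\ref{sec:IG}, \ref{sec:weld} and \ref{sec:field} carry out the three steps. Theorem~\ref{thm:half} is proved in Section~\ref{sec:weld}, Theorem~\ref{thm:main} in Section~\ref{sec:field}, and Theorem~\ref{thm:cross} in Section~\ref{sec:law}.

\section{Preliminaries}\label{sec:pre}

\subsection{Imaginary geometry}

Free fields are normalized by $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$. Let $\psi$ map a cylinder conformally onto a non-contractible subdomain of another, preserving the order of the two ends. Then $\log\psi'$ is single valued. We take the branch for which $\arg\psi'$ vanishes at the points of each horizontal circle where $\im\psi$ is largest. We call $h\circ\psi-\chi\arg\psi'$ the \emph{straightened field}. Since $\arg\psi'$ has a single valued conjugate, it has zero flux through every loop.

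We use the following facts. The first two are local statements from \cite[Theorems 1.1--1.5]{IG1} and \cite[Theorems 1.7, 1.9, 1.11]{IG4}. They pass to cylinders by local absolute continuity, as in \cite[Section 5]{DHTY}.

\begin{itemize}
\item[(F1)] A stopped flow line is a local set, determined by the field near it. After straightening, a line of level $c$ has boundary value $c-\lambda$ on its left side and $c+\lambda$ on its right side. Given some flow lines, any other one is a flow line of the field restricted to the complementary components.
\item[(F2)] Lines with levels in $c_0+\pi\chi\Z$ do not cross, and they merge if they meet with height difference zero. A boundary circle with flow line boundary values counts as such a line.
\item[(F3)] (\cite[Proposition 5.1, Lemmas 5.2 and 5.3]{DHTY}.) Under $\IG_{\tau,0}$, the line of level $c_0$ from $0$ is a compact curve. It is simple until it merges into the top, or into its own past after going once around. Its right side does not touch the bottom, and its left side can do so only if $\gamma>\sqrt2$. With positive probability it reaches the top inside $\{|\re z|<1/2\}$.
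\end{itemize}

The closing point is not on the bottom, and a fixed point of the bottom other than $0$ is a.s.\ not hit \cite[Remark 5.3]{IG1}. Because the line merges with itself, its loop is a flow line near each of its points. For other values of $v$, and for $\tau=\infty$, absolute continuity on the collars $\{\im z<M\}$ gives the same description until the line approaches the top.

\subsection{Liouville fields and LQG surfaces}

Fields of LQG surfaces transform by $\phi\mapsto\phi\circ\psi+Q\log|\psi'|$. Adding $c$ to the field multiplies lengths by $e^{\gamma c/2}$. Hence the length of the bottom has law $\frac2\gamma db$ under every $\LF_\tau^\bullet$. In particular
\begin{equation}\label{eq:dis}
\LF^\bullet_\infty=\frac2\gamma\int_0^\infty\D(b)\,db .
\end{equation}

We write $\Md(W)$ for the two-pointed quantum disk \cite{AHS23}, $\Md(W;\ell,r)$ for its disintegration over side lengths, and $\QT(W_1,W_2,W_3)$ for the quantum triangle \cite{ASY}. If all $W_i\ge\gamma^2/2$, the triangle is given by a Liouville field with boundary insertions $\beta_i=\gamma+(2-W_i)/\gamma$, where $\beta_i=Q$ is defined by a limit.

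If $W_i<\gamma^2/2$, one takes a triangle with weight $\gamma^2-W_i$ at that vertex, called the \emph{core}, and attaches an independent sample of $\Md(W_i)$. The latter is a chain of \emph{beads}, and the length of one of its sides has law $C\ell^{-2W_i/\gamma^2}d\ell$. For every $W>0$, marking a point on one side of $\Md(W)$ according to quantum length gives a multiple of $\QT(W,W,2)$ \cite{AHS24,ASY}.

Let $\phi_0$ be the free boundary GFF on $\cC_\infty$ with mean zero on the bottom. For $\e\ge0$ let $\LF^\e$ be the law of
\begin{equation}\label{eq:LFe}
\phi_0(z)-\frac{\e}{2\gamma}\im z-\Big(\gamma-\frac\e\gamma\Big)\log|1-e^{iz}|+c,\qquad c\sim e^{(\gamma/2-\e/\gamma)c}\,dc .
\end{equation}
This is the Liouville field on the disk with bulk insertion $Q-\e/(2\gamma)$ and boundary insertion $\gamma-\e/\gamma$, written in cylinder coordinates. We have $\LF^\e=C\int b^{-2\e/\gamma^2}\D_\e(b)\,db$ with probability measures $\D_\e(b)$. By Girsanov's theorem $\D_0=\D$.

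\begin{theorem}[{\cite[Theorem 1.1]{AY}}]\label{thm:AY}
Let $0<\e<\gamma^2/2$ and $W_\pm>0$ with $W_-+W_+=2+\e$. Cut a sample of $\LF^\e$ along an independent radial $\SLE_\kappa(W_--2;W_+-2)$ from $0$ to $i\infty$. The result has law $C\int_0^\infty\QT(\e,W_-,W_+;\ell,\ell)\,d\ell$, where $\ell$ is the length of both sides adjacent to the vertex of weight $\e$.
\end{theorem}

\subsection{Mating of trees for a quantum triangle}\label{sec:mot}

For small $\e\ge0$ put
\[
\QT_\e=\QT\big(\gamma^2-\e,\ 2-\tfrac{\gamma^2}2,\ \tfrac{\gamma^2}2+\e\big).
\]
We call the vertices the \emph{apex}, the $-$ vertex and the $+$ vertex, in this order. The \emph{base} is the side opposite the apex. The $\pm$ side joins the $\pm$ vertex to the apex and has length $\ell_\pm$. Let $d=\ell_+-\ell_-$. The base length has law $C\,db$ (see the proof of Lemma~\ref{lem:QT}), and $\QT^\#_\e(b)$ denotes the conditional probability law.

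Decorate a sample of $\QT_0^\#(b)$ by an independent space-filling $\SLE_{\kappa'}(\frac{\kappa'}2-4;\frac{\kappa'}2-4)$ curve $\eta'$, where $\kappa'=16/\kappa$, as in \cite[Section 4.1]{DHTY}. It runs from the $+$ vertex to the $-$ vertex with the base on its right. Its force points are at the apex and immediately to the right of its starting point. It is parametrized by quantum area and has duration $t_*$.

Let $R_t$ be the length of the right boundary of $\eta'([0,t])$. Let $L_t$ be the length of the left boundary, with the part on the $+$ side counted negatively. Set
\[
Z_t=(L_{t_*-t}-L_{t_*},\,R_{t_*-t}).
\]
This path runs from $(0,b)$ to $(d,0)$.

\begin{theorem}\label{thm:tri}
For all $\gamma\in(0,2)$, the path $Z$ is a Brownian motion from $(0,b)$ stopped on hitting the horizontal axis. It a.s.\ determines the decorated triangle.
\end{theorem}

\begin{proof}
For $\gamma\ne\sqrt2$ this is \cite[Proposition 3.9]{ASYZ}, in the form recalled in the proof of \cite[Theorem 4.5]{DHTY}.

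Let $\gamma=\sqrt2$. Then $\QT_0=\QT(2,1,1)$ is a multiple of $\Md(1)$ with a quantum typical point on its left side, and $\eta'$ is a chordal $\SLE_8$. Let $\tilde L_t$ be the left boundary length of the unexplored region. By \cite[Remark 7.10]{AHS23} (see \cite[Theorem 4.4]{DHTY}), under $\Md(1;a,b)$ the law of $(\tilde L,R)$ is a fixed multiple of the Brownian excursion measure in the quadrant from $(a,0)$ to $(0,b)$. This path determines the decorated disk.

The two coordinates are uncorrelated. So $\tilde L$ is a first passage path from $a$ to $0$, and $R$ is a reversed first passage path, with the two durations constrained to agree. The marked point splits $\tilde L$ into independent first passage paths of depths $\ell_+$ and $\ell_-$, integrated against $d\ell_+\,d\ell_-$.

The process $L$ is obtained by keeping the increments of the first path and replacing the second, $w$, started at $0$, by $w-2\inf w$. By the theorems of Pitman and Williams \cite[VI.3.5, VII.4.6]{RY}, the new piece is a reversed first passage path of height $\ell_-$. This is the decomposition at the minimum of Brownian motion with Lebesgue distributed duration. Hence, given $R$, the process $L$ is an unconditioned Brownian motion. Reversing time gives the law of $Z$. Finally, $L$ determines $\tilde L$ and the marked point, through the time of its minimum and its future infimum.
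\end{proof}

\section{Imaginary geometry on the cylinder}\label{sec:IG}

The goal of this section is Proposition~\ref{prop:palm}, which finds the unconditioned annulus field inside $\IG_\infty$. Section~\ref{sec:first} describes one step of the exploration, and Section~\ref{sec:palm} treats the field below a cycle.

\subsection{The first cycle and a Brownian bridge}\label{sec:first}

Let $h\sim\IG_{\tau,v}$, and run the line $\xi_1$ of level $c_0$ from $0$ until it closes a loop or reaches the top. At time $t$, uniformize the region above the curve by a cylinder of height $T_t$, so that $T_0=2\pi\tau$. Let $X_t$ and $Y_t$ be the Euclidean lengths of the images of the right and left sides of the curve. By (F1), the straightened field has values $\pi\chi$ and $-2\lambda'$ on these arcs, and $0$ on the rest of the bottom. Its mean boundary value on the bottom is
\[
H_t=\frac{\pi\chi X_t-2\lambda'Y_t}{2\pi}.
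\]
Let $I=(-2\lambda',\pi\chi)$. We give a cycle the direction $+1$ if it runs to the right, which is counterclockwise in the annulus, and $-1$ otherwise.

\begin{lemma}\label{lem:bridge}
If $\tau<\infty$, then $H$, as a function of $T_0-T_t$, is a standard Brownian bridge from $0$ to $v$ of duration $T_0$, stopped on leaving $I$. The line closes a loop before reaching the top exactly when the bridge leaves $I$ before time $T_0$.

If $\tau=\infty$, then $H$ is a standard Brownian motion in the radial capacity parametrization, stopped on leaving $I$, and the line closes a loop a.s.

The loop has direction $+1$ if $H$ exits at $-2\lambda'$, and $-1$ if it exits at $\pi\chi$. Given $\xi_1$, the straightened field above the loop is a Dirichlet GFF whose bottom value is the exit point.
\end{lemma}

\begin{proof}
Let $\tau<\infty$. Take a smooth function $f$ of $\im z$ that vanishes below height $T_0-\delta$ and equals $1$ near the top. Stop the curve at height $T_0-2\delta$.

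Given the curve up to a stopping time $t$, the variable $(h,f)_\nabla$ is Gaussian. Its mean is $(2\pi)^{-1}$ times the flux of the conditional mean of $h$. Straightening preserves flux, so the mean is $A_t=(v-H_t)/T_t$. Its variance is $\|f\|_\nabla^2$ minus the energy of the harmonic measure of the top, that is, $\|f\|^2_\nabla-1/T_t$.

Letting $\delta\to0$, we see that $A$ is a continuous local martingale with bracket $1/T_t-1/T_0$. Thus
\[
H_t=v-T_t\big(v/T_0+B_{1/T_t-1/T_0}\big)
\]
for a standard Brownian motion $B$. This is the usual representation of the bridge at time $T_0-T_t$. If $\tau=\infty$, use instead the average of $h$ on a high circle $\{\im z=M\}$. At capacity time $t$ its conditional mean is $H_t$ and its conditional variance is $M-t$.

Before closing, $X_t+Y_t<2\pi$, so $H_t\in I$. At closing, the region above is bounded by just one side of the curve, so $X$ or $Y$ equals $2\pi$. This gives the direction and the new boundary value. If the curve never closes, it leaves every collar. Then $T_t\to0$ when $\tau<\infty$. When $\tau=\infty$ the capacity would tend to infinity, which is impossible because Brownian motion leaves $I$.
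\end{proof}

Call the boundary value of the straightened field on a side of a cycle the \emph{height} of that side. By the flow line boundary conditions, the height on the right exceeds the height on the left by $2\lambda'$. A cycle has \emph{state} $(s,k)$ if its direction is $s$ and its right height is $k\pi\chi$. Its upper height is then $u=k\pi\chi-(1+s)\lambda'$. The bottom has state $(-1,0)$, and a top with value $k\pi\chi$ has state $(1,k)$.

From a cycle with direction $s$ and upper height $u$, the exploration launches the line of level $u-sc_0\in c_0+\pi\chi\Z$. Straighten the field, subtract $u$, and apply the symmetry $h\mapsto-h(-\bar z)$ if $s=1$. The step then becomes the one in Lemma~\ref{lem:bridge}. So the possible transitions are
\begin{equation}\label{eq:trans}
(s,k)\to(-s,k)\qquad\text{and}\qquad(s,k)\to(s,k-s),
\end{equation}
in agreement with \eqref{eq:state}.

By (F3), consecutive cycles with opposite directions are disjoint. In particular, every cycle of direction $+1$ avoids the bottom. Let $\tau(\eta)$ be the modulus of the region below $\eta$, with $\tau(\eta)=0$ if $\eta$ touches the bottom. Under $\IG_\infty$ the moduli of the layers are i.i.d.\ and not a.s.\ zero. Superadditivity of the modulus therefore gives
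\begin{equation}\label{eq:finite}
\sum_n\IG_\infty[\tau(\eta_n)\le M]<\infty\qquad\text{for all }M<\infty.
\end{equation}

\subsection{The field below a cycle}\label{sec:palm}

For a loop $\eta$ avoiding the bottom, let $\psi_\eta$ be the conformal map from $\cC_{\tau(\eta)}$ onto the region below $\eta$ with $\psi_\eta(0)=0$. Let $h_\eta$ be the straightened field.

\begin{proposition}\label{prop:palm}
There is a rotation invariant measure $\mu$ on loops such that, for all $k\in\Z$ and $v=k\pi\chi$,
\begin{equation}\label{eq:palm}
\sum_{n\ge1}\IG_\infty\big[(\eta_n,h_{\eta_n})\in(d\eta,dh),\ \eta_n\text{ has state }(1,k)\big]
=e^{-v^2/(4\pi\tau(\eta))}\mu(d\eta)\,\IG_{\tau(\eta),v}(dh).
\end{equation}
The law of $\tau(\eta)$ under $\mu$ is $d\tau/(\pi\gamma\sqrt\tau)$.
\end{proposition}

Exploring from the bottom reveals part of the field below a cycle. The next lemma lets us find the same cycle from the other side.

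\begin{lemma}\label{lem:two}
The cycles a.s.\ do not depend on the starting points of the lines $\xi_j$.

Now let $\tau<\infty$, and let $h$ have top value $0$ and bottom value in $\pi\chi\Z$. Explore from the bottom until the top is reached, and symmetrically from the top until the bottom is reached. Almost surely the two explorations find the same cycles avoiding both boundary circles, with the same directions and heights.
\end{lemma}

\begin{proof}
All lines involved have levels in $c_0+\pi\chi\Z$, so they do not cross. Launch two lines from two points of the same cycle. If one closes a loop, the other cannot enter the region above this loop, so it closes a loop weakly below it. By symmetry the loops coincide. This holds simultaneously for a countable dense set of starting points.

Let $\zeta$ be a cycle found from the top that avoids both circles. Let $D_\zeta$ and $D_n$ be the open regions above $\zeta$ and $\eta_n$. Suppose $D_\zeta\subsetneq D_{n-1}$, which is true for $n=1$. Some arc of $\eta_{n-1}$ misses $\zeta$, and we launch the next line from that arc. It cannot enter $D_\zeta$. Hence it closes a loop, and $D_\zeta\subseteq D_n$.

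By \eqref{eq:finite} and absolute continuity on a collar containing $\zeta$, only finitely many $\eta_n$ lie weakly below $\zeta$. So $\zeta=\eta_n$ for some $n$. The converse is symmetric. The heights agree because two local sets assign the same boundary values to a common arc \cite[Proposition 3.8]{IG1}. The heights determine the direction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:palm}]
Let $\mu_k$ be the loop marginal of the left side of \eqref{eq:palm}, and put $\mu=\mu_0$. It is rotation invariant by Lemma~\ref{lem:two}.

\emph{Step 1: the conditional law of the field.} Restrict to cycles in $\{\im z<M\}$, and first replace $\IG_\infty$ by $\IG_{\tau',0}$ with $2\pi\tau'>M+2$. By Lemma~\ref{lem:two}, we may sum over the cycles found from the top. Given one of these and the field above it, Lemma~\ref{lem:bridge} shows that $h_\eta$ has law $\IG_{\tau(\eta),v}$, where $v$ is its lower height.

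The restrictions of $\IG_\infty$ and $\IG_{\tau',0}$ to $\{\im z<M+1\}$ are equivalent. By the Markov property, their density depends only on the field in $\{M<\im z<M+1\}$, which is above the cycle. So the conditional law is the same under $\IG_\infty$. Let $M\to\infty$.

\emph{Step 2: dependence on $k$.} Let $f$ be a smooth function of $\im z$, equal to $-v$ near the bottom and to $0$ above height $\delta/2$. By the Cameron--Martin theorem, the law of $h-v$ is the law of $h+f$ weighted by $\exp(-(h,f)_\nabla-\frac12\|f\|^2_\nabla)$.

The cycles of $h$ with lower height $v$ are the cycles of $h-v$ with lower height $0$. Moreover $h$ and $h+f$ have the same cycles in $\{\im z>\delta\}$, with the same heights. In a finite cylinder this holds because such cycles can be found from the top, and it transfers to $\cC_\infty$ on each collar. Thus, on loops in $\{\im z>\delta\}$,
\[
\mu_k(d\eta)=\mu(d\eta)\,\E\big[e^{-(h,f)_\nabla-\|f\|_\nabla^2/2}\,\big|\,\eta\big],
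\]
where the conditional law is that of Step 1 with $k=0$. As in the proof of Lemma~\ref{lem:bridge}, $(h,f)_\nabla$ is conditionally Gaussian, with mean $0$ and variance $\|f\|^2_\nabla-v^2/(2\pi\tau(\eta))$. So the expectation equals $e^{-v^2/(4\pi\tau(\eta))}$. Letting $\delta\to0$ proves \eqref{eq:palm}.

\emph{Step 3: the modulus.} Let $p_T(v)=(2\pi T)^{-1/2}e^{-v^2/(2T)}$. By Step 2, the law of $T=2\pi\tau$ under $\mu_k$ is $p_T(k\pi\chi)\,\varpi(dT)$ for a single measure $\varpi$. It is locally finite by \eqref{eq:finite}. Let $q(t)\,dt$ be the law of the exit time of Brownian motion from $I$, restricted to exit at $\pi\chi$, and let $\|q\|$ be its mass.

On the event that $\eta_1$ has direction $-1$, count the cycles $\eta$ of state $(1,0)$. All of them avoid $\eta_1$. Let $T'$ be $2\pi$ times the modulus between $\eta_1$ and $\eta$. Conditioning first on $\xi_1$, the intensity of $T'$ is
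\[
\|q\|\,p_{T'}(\pi\chi)\,\varpi(dT').
\]
Conditioning first on $\eta$, and using \eqref{eq:palm} and Lemma~\ref{lem:bridge}, it is
\[
\int_{T>T'}\varpi(dT)\,p_T(0)\,\frac{q(T-T')\,p_{T'}(\pi\chi)}{p_T(0)}\;dT'.
\]
Hence $\varpi$ has a density $g$, and $g(T')=\|q\|^{-1}\int_0^\infty g(T'+t)\,q(t)\,dt$ for a.e.\ $T'>0$.

The Lau--Rao theorem \cite{LR} states that a nonzero, nonnegative, locally integrable solution of such an equation on a half-line, with a non-lattice kernel, is a.e.\ of the form $Ce^{aT}$. Substituting gives $\int e^{at}q(t)\,dt=\|q\|$, so $a=0$ and $g$ is constant.

To find the constant, note that for $k=0$ the term $n=1$ of \eqref{eq:palm} is the restriction to $\{h_\eta\in\Ec\}$, by (F2). Its mass is the probability $\pi\chi/(2\lambda)$ that Brownian motion leaves $I$ at $-2\lambda'$. By Lemma~\ref{lem:bridge}, the mass also equals $g$ times the Green function of $I$ at $(0,0)$, which is $4\lambda'\pi\chi/(2\lambda)$. So $g=1/(4\lambda')=1/(\pi\gamma)$. Finally, $p_T(0)\,dT=d\tau/\sqrt\tau$.
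\end{proof}

\section{Conformal welding along a closed flow line}\label{sec:weld}

In this section we prove Theorem~\ref{thm:half} by iterating the following result. We view $\cT_1$ as a triangle whose apex is the closing point and whose $+$ side runs along the right side of $\xi_1$.

\begin{proposition}\label{prop:weld}
Under $\D(b)\times\IG_\infty$, the triangle $\cT_1$ has law $\QT_0^\#(b)$. Given $\cT_1$, the surface above $\eta_1$, rooted at the closing point, has law $\D(|d|)$.
\end{proposition}

By scaling we take $b=1$. We prove a version with a parameter $\e>0$, and then let $\e\to0$, first for the surfaces and then for the curves.

\subsection{Convergence of the surfaces}

For small $\e>0$ let $\xi^\e$ be a radial $\SLE_\kappa(-\frac\kappa2;\frac\kappa2-2+\e)$ from $0$ to $i\infty$. Stop it at the first time $\sigma^\e$ at which it separates the whole bottom from $i\infty$.

\begin{lemma}\label{lem:eps}
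Cut a sample of $\D_\e(1)$ along an independent $\xi^\e$. The part $\cT$ separated from $i\infty$ has law $C_\e|d|^{-2\e/\gamma^2}\QT^\#_\e(1)$. Given $\cT$, the remaining surface, rooted at $\xi^\e(\sigma^\e)$, has law $\D_\e(|d|)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:AY} to the unstopped curve. The cut surface is a sample $\cT$ of $\QT_\e$ with a chain from $\Md(\e)$ attached at its apex, and its two long sides have equal length. The boundary of $\cT$ is completed at time $\sigma^\e$.

Given $\cT$, the chain is therefore distributed, up to reflection, according to the measure $\int_0^\infty\Md(\e;\ell+|d|,\ell)\,d\ell$. The remaining surface is obtained by welding the two arcs of length $\ell$ that end at the far end of the chain. Call the resulting measure $K(|d|)$.

Integrating over $|d|$ with Lebesgue measure amounts to marking a quantum typical point on one side of $\Md(\e)$, which gives $C\,\QT(\e,\e,2)$. A second application of Theorem~\ref{thm:AY} yields $\int K(a)\,da=C\,\LF^\e$, where $a$ is the boundary length. Thus $K(a)=Ca^{-2\e/\gamma^2}\D_\e(a)$. By reflection, the constant is the same for both signs of $d$. Now disintegrate over the base length.
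\end{proof}

We need a topology on triangles with base length $1$. Each component has a \emph{first} and a \emph{last} point. For the core, which is the whole triangle if $\gamma\le\sqrt2$, these are the $+$ vertex and the apex. For a bead they are its two ends, ordered from the $-$ vertex towards the core.

For rational $y\in(0,1)$, take the point of the base at quantum distance $y$ from the $+$ vertex. Embed its component in $\HH$ with this point at $0$, the last point at $\infty$ and the first point at $\pm1$. Record the field and the sign. These countably many data determine the triangle, and we use the product of the topologies of distributions.

\begin{lemma}\label{lem:QT}
As $\e\to0$, we have $\QT^\#_\e(1)\to\QT^\#_0(1)$ weakly, jointly with $d$. Also $\D_\e(1)\to\D(1)$ weakly, jointly with the boundary length measure.
\end{lemma}

\begin{proof}
To obtain $\D_\e(1)$, take \eqref{eq:LFe} with $c=0$, weight by the boundary length to the power $2\e/\gamma^2-1$, and add the constant that makes this length $1$. The length measures converge by dominated convergence. The weights converge in $L^1$, because Gaussian multiplicative chaos has all negative moments. This proves the second claim.

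For the first claim we follow \cite[Section 2.5]{ASY}. Let $\beta_1,\beta_2,\beta_3$ be the insertions of the core, with the apex first. The number
\[
p=(\beta_1+\beta_2+\beta_3-2Q)/\gamma=\min(1,4/\gamma^2-1)>0
\]
does not depend on $\e$, and the base length of the core has law $Cb^{p-1}db$. If $\gamma>\sqrt2$, the base length of the chain has law $Cb^{-p}db$. So the total base length has law $C\,db$, and the conditional law of the chain does not depend on $\e$. By scaling it suffices to treat a core with base length $1$. As above, its law is obtained by dropping the additive constant, weighting by the base length to the power $-p$, and shifting.

Use strip coordinates near the vertices. The field is a sum of three kinds of terms: a Gaussian field not depending on $\e$, a bounded deterministic function continuous in $\e$, and three independent processes giving the vertical averages near the vertices. With $\delta=Q-\beta_i$, the law of the $i$th process is proportional to $\int_0^\infty e^{-\delta m}P^\delta_m\,dm$. Under $P_m^\delta$ it is a Brownian motion of variance $2$ and drift $\delta$ until it hits $m$, and afterwards it is $m$ minus a three-dimensional Bessel process of variance $2$ and drift $\delta$. For $\delta>0$ this is Williams' decomposition. For $\delta=0$ it is the definition of the insertion $Q$.

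Fix the maxima $m_1,m_2,m_3$, and drive the processes for all $\e$ by the same Brownian motions. They converge locally uniformly. By comparison with the driftless Bessel process, they are bounded by $C-t^{1/3}$ for a random $C$ independent of $\e$. So the fields converge, and the boundary length measures converge in total variation.

For $i=2,3$, consider the unit interval of the base that follows the $i$th maximum. It shows that the base length is at least $e^{\gamma m_i/2}$ times a variable with uniformly bounded negative moments. The weight therefore has $L^2$ norm at most $Ce^{-\gamma p(m_2+m_3)/4}$. At the apex, $\delta$ is bounded below. Dominated convergence in $(m_1,m_2,m_3)$ finishes the proof.
\end{proof}

\subsection{Convergence of the curves}

The radial Loewner equation on $\cC_\infty$ is $\partial_tg_t=\cot((g_t-U_t)/2)$. Put $a=\kappa/4$. The driving function $U$ of $\xi^\e$ and its force points $V^-\le U\le V^+$ satisfy
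\begin{equation}\label{eq:SDE}
U=\sqrt\kappa B+(1-a-\tfrac\e2)V^++aV^-,\qquad V^\pm_t=\int_0^t\cot\frac{V^\pm_s-U_s}2\,ds ,
\end{equation}
where $B$ is a standard Brownian motion. The time $\sigma^\e$ is the first time at which $G=V^+-V^-$ equals $2\pi$.

The flow line $\xi^0=\xi_1$ satisfies \eqref{eq:SDE} with $\e=0$. Indeed $X=V^+-U$ and $Y=U-V^-$, so the first equation is Lemma~\ref{lem:bridge} with $B=-H$. The second holds by local absolute continuity with chordal flow lines. We drive all the processes by the same $B$, and omit the superscript when $\e=0$.

\begin{lemma}\label{lem:drive}
For every $t<\sigma$, we have $(U^\e,V^{\pm,\e})\to(U,V^\pm)$ uniformly on $[0,t]$.
\end{lemma}

\begin{proof}
With $w^\e=\sqrt\kappa B-\frac\e2V^{+,\e}$, we have
\[
X^\e=aG^\e-w^\e,\qquad Y^\e=(1-a)G^\e+w^\e,\qquad \dot G^\e=\cot(X^\e/2)+\cot(Y^\e/2).
\]
If $G^\e-G$ exceeds $\|w^\e-w\|_\infty/\min(a,1-a)$, then $X^\e>X$ and $Y^\e>Y$, so $G^\e-G$ decreases. Together with the symmetric argument, this gives $|G^\e-G|\le C\e\|V^{+,\e}\|_\infty$. The same comparison shows that the solution for $\e=0$ is a function of $B$, which justifies the coupling.

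Choose $\delta>0$ with $G\le2\pi-2\delta$ on $[0,t]$. While $G^\e\le2\pi-\delta$, both cotangents are bounded below, and the sum of their integrals is at most $2\pi$. So $V^{\pm,\e}$ are bounded uniformly in $\e$. It follows that $G^\e$, $X^\e$ and $Y^\e$ converge uniformly on $[0,t]$.

Fatou's lemma gives $\liminf V^{+,\e}\ge V^+$ and $\liminf(-V^{-,\e})\ge-V^-$. The sum converges, so both terms do. The convergence is uniform, because each term becomes monotone after adding a fixed linear function.
\end{proof}

Convergence of driving functions does not by itself control the swallowed regions, so a further estimate is needed. For $x\in(0,2\pi)$ let $F^\e_x$ be the conformal map from $\HH$ onto the swallowed component adjacent to $x$. It is normalized to send $0$, $\infty$ and $\pm1$ to $x$, the last point and the first point.

\begin{lemma}\label{lem:maps}
Let $x^\e\to x\in(0,2\pi)$. Then $F^\e_{x^\e}\to F_x$ locally uniformly in probability, and the signs agree with probability tending to $1$. Moreover $(g^\e_{\sigma^\e})^{-1}(\cdot+U^\e_{\sigma^\e})\to g_\sigma^{-1}(\cdot+U_\sigma)$ locally uniformly in probability.
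\end{lemma}

\begin{proof}
For each process, before $x^\e$ is swallowed, consider the following candidates for an interval $J$, a force point $V$, a total weight $\bar\rho$ and a distance $r$.
\begin{itemize}
\item \emph{Core:} $J=[V^+,V^-+2\pi]$, $V=V^+$, $\bar\rho=\e-2$ and $r=1$.
\item \emph{Bead} (only for $\kappa>2$): $J=[g_t(x^\e),V^-+2\pi]$, $V=V^-+2\pi$, $\bar\rho=-\kappa/2$ and $r=\min(1,\operatorname{dist}(V^+,J))$.
\end{itemize}
Distances are taken on the circle. Let $S=|J|$, $\Delta=\operatorname{dist}(U,J)$ and $\Theta=\max(S/\Delta,\Delta/r)$.

The curve $\xi^0$ is continuous. It swallows $x$ by hitting a point at positive distance from the boundary arc corresponding to the correct candidate $J$. Comparing harmonic measures from $i\infty$ shows that $\Theta\to0$ for this candidate.

Let $t_\delta$ be the first time at which $\Theta\le\delta$ for some candidate of $\xi^0$. This is a stopping time, and it precedes the swallowing of $x$. By Lemma~\ref{lem:drive}, with probability tending to $1$, the same candidate of $\xi^\e$ has $\Theta\le2\delta$ at time $t_\delta$.

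After $t_\delta$, use the clock $du=dt/\Delta^2$. While $\Theta$ is small, It\^o's formula gives
\begin{align*}
d\log\Delta&=\sqrt\kappa\,d\tilde B_u+\big(2+\bar\rho-\tfrac\kappa2+O(\Theta)\big)du,\\
d\log S&=(-2+O(\Theta))\,du,\qquad d\log r=O(\Theta)\,du ,
\end{align*}
with $\tilde B$ a standard Brownian motion. The leading drift of $\log(\Delta/r)$ is $\e-\kappa/2$ for the core and $2-\kappa$ for a bead. That of $\log(S/\Delta)$ is $\kappa/2-2-\e$ and $\kappa-4$, respectively. All four are negative. Hence there is $c>0$ such that
\begin{equation}\label{eq:tail}
\Theta\le\sqrt\delta\,e^{-cu}\quad\text{for all }u\ge0
\end{equation}
with probability tending to $1$ as $\delta\to0$, uniformly in small $\e\ge0$.

On the event \eqref{eq:tail}, all of $J$ is swallowed at once, after a further time $\int\Delta^2du=O(\delta)$. Since $r$ stays bounded below, the candidate is the correct one. During this time $J$ moves by $O(\int\Delta\,du)$, so $U$ oscillates by $O(\sqrt\delta)$.

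Set $\zeta_t(z)=(g_t(z)-g_t(x^\e))/|V_t-g_t(x^\e)|$. The affine part of the Loewner vector field cancels in this ratio. Therefore $|\partial_t\zeta_t|\le C_RS/\Delta^3$ while $|\zeta_t|\le R$, if $\delta$ is small in terms of $R$. So $\zeta_t$ changes by at most $C_R\int\Theta\,du=O_R(\sqrt\delta)$ after $t_\delta$.

At the swallowing time, $\zeta_t^{-1}$ converges to $F^\e_{x^\e}$, by Carath\'eodory's theorem and reflection across the base. By Lemma~\ref{lem:drive}, the maps $\zeta^{-1}_{t_\delta}$ converge as $\e\to0$. Sending $\e\to0$ and then $\delta\to0$ proves the first claim.

For the second claim, run the same argument with the core candidate alone. The bounds on the remaining time and on the oscillation of $U$ show that $\sigma^\e\to\sigma$ and that the stopped driving functions converge uniformly, in probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weld}]
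Couple the fields from $\D_\e(1)$, independently of the curves, so that they converge a.s.\ together with their boundary measures. The points at rational quantum distances from $0$ then converge. By Lemma~\ref{lem:maps}, the pair of surfaces cut out by $\xi^\e$ converges in law to the pair cut out by $\xi_1$.

In Lemma~\ref{lem:eps}, the upper field is a sample of $\D_\e(1)$ plus $\frac2\gamma\log|d|$. The upper field and this sample are both tight. So $\log|d|$ is tight under the weighted laws $C_\e|d|^{-2\e/\gamma^2}\QT_\e^\#(1)$. It is also tight under $\QT^\#_\e(1)$, by Lemma~\ref{lem:QT} and because $d\neq0$ a.s.\ in Theorem~\ref{thm:tri}.

Hence $C_\e\to1$, and the total variation distance between these two laws tends to $0$. Lemma~\ref{lem:QT} now identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Given $\phi$ and $\xi_1$, the restrictions of $h$ to the complementary components are independent Dirichlet fields. By (F1), the space-filling counterflow line in $\cT_1$ has the law described in Section~\ref{sec:mot}; compare \cite[Section 5]{DHTY}. So $Z^1$ has the required law, by Proposition~\ref{prop:weld} and Theorem~\ref{thm:tri}.

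Quantum lengths measured from the two sides of $\xi_1$ agree \cite{She}. Thus $d>0$ exactly when the loop is part of the $+$ side of $\cT_1$, that is, when $\eta_1$ has direction $+1$.

Given the decorated triangle, the two fields above $\eta_1$ have law $\D(b_1)\times\IG_\infty$, after the shift and possible reflection of Section~\ref{sec:first}. Here we use that $\D(b_1)$ is reflection invariant. We define $Z^2$ in these coordinates, and so on. By induction $(Z^j)$ has law $\PP_b$. By \eqref{eq:trans}, the state of $\eta_j$ is the pair $(s_j,k_j)$ in \eqref{eq:state}.

The paths $Z^1,\dots,Z^n$ determine the first $n$ decorated triangles and their orientations. They also determine the gluing, which is by quantum length, with the root of each layer at the previous apex.

It remains to check that the welding is unique. In the open region above $\eta_{j-1}$, the curve $\xi_j$ is locally an $\SLE_\kappa$-type arc, except at its closing point. Such arcs and single points are conformally removable \cite{RS,JS}. Consider a homeomorphism between two weldings of the first $n$ triangles that is conformal in each triangle. It is conformal between $\eta_{j-1}$ and $\eta_n$ for $j=n,n-1,\dots,1$ in turn. So $Z^1,\dots,Z^n$ determine the decorated surface below $\eta_n$. These regions exhaust the cylinder by \eqref{eq:finite}.
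\end{proof}

\section{Characterization of the field law}\label{sec:field}

We now identify the Liouville field below a cycle and prove Theorem~\ref{thm:main}. Sample $(\eta,\phi)$ from $\mu\times\LF^\bullet_\infty$. Let $\mathsf M$ be the law of the pair $\big(\tau(\eta),\ \phi\circ\psi_\eta+Q\log|\psi_\eta'|\big)$.

\begin{proposition}\label{prop:field}
We have $\mathsf M=(\pi\gamma\sqrt\tau)^{-1}d\tau\,\LF^\bullet_\tau(d\phi)$.
\end{proposition}

A \emph{test function} is a smooth function $f$ on $\overline{\cC_\tau}$ with zero normal derivative. To treat all $\tau$ at once we take $f(x+iy)=\hat f(x,y/\tau)$ with $\hat f$ fixed. Write $(\phi,f)_\nabla=-\frac1{2\pi}(\phi,\Delta f)$. This pairing is defined up to the boundary, because Koebe's estimates give logarithmic bounds on the mean and covariance of the pulled-back field.

We say that a measure $\mathsf N$ on pairs $(\tau,\phi)$ \emph{satisfies $\mathrm{CM}(f)$} if, for all measurable $\Phi\ge0$,
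\[
\mathsf N[\Phi(\tau,\phi+f)]=\mathsf N\big[\Phi(\tau,\phi)\,e^{(\phi,f)_\nabla-\|f\|^2_\nabla/2}\big].
\]
The properties $\mathrm{CM}(f_1)$ and $\mathrm{CM}(f_2)$ imply $\mathrm{CM}(f_1+f_2)$. Also, $\mathrm{CM}(f)$ is unaffected when $\mathsf N$ is multiplied by a positive finite function that is invariant under adding $f$.

\begin{lemma}\label{lem:CM}
If $f$ vanishes on $\{|\re z|\le1\}$, then $\mathsf M$ satisfies $\mathrm{CM}(f)$.
\end{lemma}

\begin{proof}
Take $k=0$ in \eqref{eq:palm}. Let $E$ be the event that the first flow line of $h_\eta$ reaches the top inside $\{|\re z|<1/2\}$. Restricting to $E$ multiplies $\mathsf M$ by $\IG_{\tau,0}[E]$, which is a positive function of $\tau$ by (F3). So it suffices to treat the restricted measure.

On $E$ we have $\eta=\eta_1$. By Proposition~\ref{prop:weld} and \eqref{eq:dis}, the restricted measure has the following description. Take a triangle from $C\,\QT_0$ with $d>0$. Weld its $-$ side to the initial part of its $+$ side, and restrict to the event that the interface lies in the sector.

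Embed the core as $(\HH,\tilde\phi)$ with its vertices at fixed points. Let $\Gamma$ be the closed union of its welded arcs, which contains the vertices. Let $\Psi:\HH\to\cC_\tau$ be the welding map. Adding $f$ to $\phi$ amounts to adding $\tilde f=f\circ\Psi$ to $\tilde\phi$, since the beads lie in the sector.

The function $\tilde f$ is smooth, has zero normal derivative and is supported away from $\Gamma$. The boundary of $\cC_\tau$ is straight, so the harmonic function $\log|\Psi'|$ has zero normal derivative off $\Gamma$. Consequently
\[
(\tilde\phi,\tilde f)_\nabla=(\phi,f)_\nabla,\qquad\|\tilde f\|_\nabla=\|f\|_\nabla .
\]

Let $O$ be a finite union of rational disks and half-disks whose closure avoids the vertices. Given the beads and the field outside $O$, the field in $O$ is a harmonic extension plus a GFF, with zero boundary values inside $\HH$ and free boundary on $\R$. This is the domain Markov property of Liouville fields. It persists in the limit defining an insertion $Q$; see \cite[Section 6.2]{DHTY}. So the Cameron--Martin formula holds for every shift that is supported in $O$ and is a function of the beads and the field outside $O$.

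Enumerate these sets $O$. Let $E_O\subset E$ be the event that $O$ is the first one that contains the support of $\tilde f$ and has closure disjoint from $\Gamma$. The set $\Gamma$, the modulus, the map $\Psi$ and the event $E$ are determined by the beads and by the length measure on the welded arcs. Hence $E_O$, and $\tilde f$ on $E_O$, are functions of the beads and the field outside $O$. Apply the Cameron--Martin formula on each $E_O$ and sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Define $\Pi$ in the same way as $\mathsf M$, but with $\LF_\infty$ in place of $\LF_\infty^\bullet$, and with $\psi_\eta$ precomposed with a uniform rotation. Then $\Pi$ is rotation invariant. Since $\mu$ and $\LF_\infty$ are rotation invariant, the law of $(x,\tau,\phi(\cdot+x))$ under $\nu_\phi(dx)\,\Pi(d\tau,d\phi)$ is $\frac{dx}{2\pi}\times\mathsf M$. Here $x$ ranges over the bottom.

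Suppose $f$ vanishes on $\{|\re z|\le2\}$. Apply Lemma~\ref{lem:CM} to $f(\cdot+x)$ for $|x|\le1$. This shows that $\nu_\phi([-1,1])\,\Pi$ satisfies $\mathrm{CM}(f)$. Adding $f$ does not change $\nu_\phi([-1,1])$, so $\Pi$ satisfies $\mathrm{CM}(f)$. By rotation invariance and a partition of unity in $\re z$, it satisfies $\mathrm{CM}(f)$ for every test function.

By construction and Proposition~\ref{prop:palm}, $\Pi$ is the law of $(\tau,\phi_*+c)$ under
\[
(\pi\gamma\sqrt\tau)^{-1}d\tau\;\mathsf P_\tau(d\phi_*)\;dc,
\]
where $\mathsf P_\tau$ is a probability measure on fields of mean zero. Take $f$ of mean zero and $\Phi$ depending only on $(\tau,c)$. We get $\mathsf P_\tau[e^{(\phi_*,f)_\nabla}]=e^{\|f\|^2_\nabla/2}$ for a.e.\ $\tau$. This holds simultaneously for a countable dense $\mathbb Q$-vector space of such $f$.

Every smooth function of mean zero is the Laplacian of a test function. So $\mathsf P_\tau$ is the law of the free boundary GFF, and $\Pi=(\pi\gamma\sqrt\tau)^{-1}d\tau\,\LF_\tau$. Sampling a root from $\nu_\phi$ gives the claim.
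\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sample $(\phi,h)$ from $\frac\gamma2\LF_\infty^\bullet\times\IG_\infty$. Then sample $n$ from counting measure on the indices with $(s_n,k_n)=(1,k)$. By \eqref{eq:dis} and Theorem~\ref{thm:half}, the law of $(Z^1,\dots,Z^n)$ is \eqref{eq:BM}.

Pull both fields back by $\psi_{\eta_n}$. By Proposition~\ref{prop:palm}, the modulus and the two fields have law $\frac\gamma2e^{-v^2/(4\pi\tau)}\,\mathsf M(d\tau,d\phi)\,\IG_{\tau,v}(dh)$. By Proposition~\ref{prop:field}, this is \eqref{eq:main}.

By (F1), the exploration of the straightened field is the image of the first $n$ steps of the exploration of $h$. So $N=n$, and the boundary length processes are the same. The directions of the cycles, and the fact that the paths determine the surface below $\eta_n$, were established in the proof of Theorem~\ref{thm:half}.
\end{proof}

\section{Law of the cycles at a fixed modulus}\label{sec:law}

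\begin{proof}[Proof of Theorem~\ref{thm:cross}]
By Lemma~\ref{lem:bridge}, $\IG_{\tau,0}[\Ec]$ is the probability that a Brownian bridge from $0$ to $0$ of duration $2\pi\tau$ stays in $I$. This interval has length $2\lambda$, so the reflection principle gives
\[
\IG_{\tau,0}[\Ec]=\sum_{j\in\Z}\Big(e^{-(4\lambda j)^2/(4\pi\tau)}-e^{-(4\lambda j+4\lambda')^2/(4\pi\tau)}\Big).
\]
Since $4\lambda^2/\pi=\pi^2/\theta$ and $\lambda'/\lambda=\theta/\pi$, this is \eqref{eq:cross}.

For \eqref{eq:pattern}, restrict both sides of Theorem~\ref{thm:main} to the directions $\mathbf s$, and integrate $(b_n/b_0)^{ix}\mathbf 1_{b_0<1}$.

Under $\PP_b$ the ratios $d_j/b_{j-1}$ are independent, with density $\frac{\sin\theta}\pi(1-2t\cos\theta+t^2)^{-1}$ on $\R$. The integrals of $|t|^{ix}$ against this density over $t>0$ and over $t<0$ are
\[
\frac{\sinh((\pi-\theta)x)}{\sinh(\pi x)}\qquad\text{and}\qquad\frac{\sinh(\theta x)}{\sinh(\pi x)} .
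\]
By \eqref{eq:state}, sign changes correspond to $d_j>0$. So the Brownian side is the $m$th power of the first quantity times the $(n-m)$th power of the second.

On the other side, $\phi$ and $h$ are independent given $\tau$, and $b_0$ has law $\frac2\gamma db$. By the boundary length formula of \cite{ARS} (see \cite[Theorem 7.2]{DHTY}), the conditional expectation of $(b_n/b_0)^{ix}$ given $\tau$ and $b_0$ is $\frac{\theta x}{\sinh(\theta x)}e^{-\theta x^2\tau}$. Equating the two sides gives \eqref{eq:pattern}.
\end{proof}

\end{document}
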